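\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Pk}{\mathsf{P}_k}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On the complexity of the adaptive Levin method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Levin method evaluates the integral of $f\exp(ig)$ by approximately solving $p'+ig'p=f$. Chen, Serkh and Bremer showed that this equation has a well-behaved approximate solution on any interval where $g'$ is small or nonvanishing, and they argued heuristically that the cost of adaptive subdivision is at most logarithmic in the frequency. Here, we determine this cost up to constant factors for analytic $f$ and $g$, with no hypothesis on the stationary points. Let $L=\log(1/\epsilon)$. Over all phases with $|g'|\le\omega$ on a fixed complex neighborhood, the worst-case number of coefficients which a piecewise polynomial needs to attain residual $\epsilon$ is of exact order $L\log^2(2+\omega/L)$. For $g=\lambda\phi$, where $\phi$ is fixed and has a stationary point at which $f\ne0$, the exact order is $L\log(\lambda/L)$ once $\lambda/L$ is large. It becomes $L\min\{L,\log(\lambda/L)\}$ when the residual is measured in $L^1$, which suffices for quadrature. We prove that adaptive Chebyshev collocation with a truncated singular value decomposition attains these bounds, with a guaranteed error, when subdivision is driven by the residual. We also show that the usual subdivision test can return an error of order $\epsilon^{1/4}$.
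\end{abstract}

\section{Introduction}

Levin \cite{Levin} observed that the oscillatory integral
\begin{equation}
\int_{-1}^1 f(x)\exp(ig(x))\,dx,
\label{int}
\end{equation}
in which $g$ is real-valued, equals $p(1)\exp(ig(1))-p(-1)\exp(ig(-1))$ for any solution $p$ of
\begin{equation}
p'(x)+ig'(x)p(x)=f(x).
\label{ode}
\end{equation}
When $g'$ is large and has no zeros, one solution varies slowly and can be found by collocation \cite{Levin,Levin3}. The behavior of this procedure as the frequency tends to infinity is well understood; see \cite{Olver06,IM}. Li, Wang and Wang \cite{Li} found experimentally that it remains accurate at low frequencies if the linear system is solved with a truncated singular value decomposition, and Moylan \cite{Moylan} combined the Levin method with adaptive subdivision.

The closest earlier work is that of Chen, Serkh and Bremer \cite{CSB}. They constructed well-behaved approximate solutions of (\ref{ode}) in two cases: when $g'$ does not vanish, with constants depending on $\max|g'|/\min|g'|$, and when $\max|g'|<1/2$. From these they derived error estimates for collocation. The same two cases underlie the bivariate analysis in \cite{CSBA}. Neither case covers an interval on which $g'$ is large and has a zero, so the efficiency of the method depends on how often such an interval must be divided. Section~6.3 of \cite{CSB} concludes, from experiments and a heuristic argument, that the cost is at worst logarithmic in the frequency. Quantitative decay rates for the expansion coefficients of $p$ in the first case are also left open there.

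Here, we answer both questions for analytic $f$ and $g$. Let $N_\infty$ be the least total number of coefficients in a piecewise polynomial whose residual in (\ref{ode}) is at most $\epsilon$ in the uniform norm. Let $N_1$ be the same quantity for the $L^1$ norm, which controls the error in (\ref{int}). Suppose that $|f|\le1$ and $\sup|g'|=\omega$ on a fixed complex neighborhood of $[-1,1]$, and put
\[
L=\log\frac1\epsilon,\qquad \ell=\log\Big(2+\frac\omega L\Big),\qquad
\beta=\log\frac{\omega}{\max_{[-1,1]}|g'|}.
\]
We prove in Theorem~\ref{thm:upper} that
\begin{equation}
N_\infty\le C\,(1+\min\{\beta,\ell\})\,L\,\ell
\qquad\text{and}\qquad
N_1\le C\,(1+\min\{\beta,\ell\})\,L\min\{L,\ell\}.
\label{main}
\end{equation}
The constant depends only on the neighborhood. The stationary points may have any order, may coalesce and may lie just off the real axis. The quantity $\beta$ is unchanged when $g$ is multiplied by a constant, and it is $\mathcal O(d)$ for every polynomial phase of degree $d$. For such families $N_1=\mathcal O(L^2)$ at all frequencies.

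We then show that (\ref{main}) cannot be improved. The first bound is sharp in $\epsilon$, $\omega$ and $\beta$ simultaneously (Theorem~\ref{thm:class}), so the worst case over all analytic phases grows like the square of $\log\omega$. Both bounds are attained at large $\lambda/L$ by \emph{every} phase $\lambda\phi$ with a stationary point at which $f\neq0$ (Theorem~\ref{thm:lower}). Without stationary points, $\mathcal O(L)$ coefficients suffice (Theorem~\ref{thm:nostat}). With one, no choice of breakpoints and degrees achieves this uniformly in $\lambda$.

Finally, we show that an adaptive algorithm achieves (\ref{main}). It uses square Chebyshev collocation and a truncated singular value decomposition, as in \cite{CSB}, but it accepts a subinterval only when the residual is small. This change is necessary. We prove the logarithmic bound predicted in \cite{CSB} for the original test as well, but we also show that this test can overlook a stationary point.

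Several ideas used here have precedents. Meshes graded toward known stationary points appear in the Filon rules of Dom\'inguez, Graham and Kim \cite{DGK} and of Ma and Xu \cite{MaXu}. Gibbs, Hewett and Huybrechs \cite{GHH} enclose the stationary points of a polynomial phase in discs where it oscillates little. Our count of subintervals follows an argument of Donnelly and Fefferman \cite{DF} on the local growth of analytic functions. Our lower bounds are analogous to that of DeVore and Scherer \cite{DS} for piecewise polynomial approximation of powers of $x$. We know of no earlier lower bound for the Levin equation, nor of a proof of a complexity bound for the adaptive method.

The article is organized as follows. Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:leveq} proves the upper and lower bounds for the Levin equation. Section~\ref{sec:num} analyzes collocation on one subinterval, and Section~\ref{sec:alg} treats the adaptive algorithm. Section~\ref{sec:concl} summarizes the results and their limits.

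\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and conventions}

We fix $0<a\le1$ and let $\Omega=\{z\in\mathbb C:\dist(z,[-1,1])<a\}$. Unless we say otherwise, $C$ and $c$ are positive constants which depend only on $a$ and may change from line to line. We always assume that $0<\epsilon\le1/e$ and write $L=\log(1/\epsilon)$. The uniform norm on $[-1,1]$ is $\|\cdot\|_\infty$, and $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. The length of an interval $J$ is $|J|$. A \emph{dyadic} interval is one obtained from $[-1,1]$ by repeated bisection.

We call $(f,g)$ an \emph{analytic pair} if $f$ and $g$ are holomorphic in $\Omega$, $g$ is real on $[-1,1]$, $|f|\le1$ in $\Omega$, and $g'$ is bounded in $\Omega$. For such a pair and real $k\ge1$, we set
\[
\omega=\sup_\Omega|g'|,\qquad \beta=\log\frac{\omega}{\|g'\|_\infty},\qquad
\ell_k=\log\Big(2+\frac\omega k\Big),\qquad B_k=1+\min\{\beta,\ell_k\},
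\]
with $\beta=0$ if $g$ is constant.

A \emph{piecewise polynomial} $p$ consists of a finite partition of $[-1,1]$ into intervals $J$ and, for each $J$, a polynomial $p_J$ of degree less than some $k_J\ge1$. No continuity is required. Its \emph{size} is $\sum_Jk_J$, and its \emph{residual} $R[p]=p'+ig'p-f$ is computed piece by piece. If $I_J$ is the increment of $p_J\exp(ig)$ across $J$, then
\begin{equation}
I_J-\int_Jf\exp(ig)\,dx=\int_JR[p]\exp(ig)\,dx.
\label{err}
\end{equation}
We denote by $N_\infty(f,g,\epsilon)$ and $N_1(f,g,\epsilon)$ the least size of a piecewise polynomial whose residual has norm at most $\epsilon$ in $L^\infty([-1,1])$ and $L^1([-1,1])$, respectively.

\subsection{Chebyshev interpolation}

For an integer $k\ge2$, let $\Pk u$ be the polynomial of degree less than $k$ which agrees with $u$ at the nodes $\cos(j\pi/(k-1))$, $0\le j<k$. Let $\overline u$ be the vector of values of $u$ at these nodes. The spectral differentiation matrix $\mathscr D_k$ maps $\overline q$ to $\overline{q'}$ whenever $\deg q<k$. For a Chebyshev series $u=\sum u_nT_n$ and $s\ge1$, we define
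\[
|u|_s=\sum_{n\ge0}|u_n|s^n .
\]

\begin{lemma}
\label{lem:cheb}
Suppose that $s\ge1$ and that $q$ is a polynomial of degree less than $k$. Then
\begin{enumerate}
\item $\|u\|_\infty\le|u|_s$, $\ |uv|_s\le|u|_s|v|_s$ and $|q|_s\le s^{k-1}|q|_1$;
\item $|u|_s\le2M$ if $u$ is holomorphic and bounded by $M$ on the disc $|t|\le2s$;
\item $|\Pk u|_s\le|u|_s$, $\ \|u-\Pk u\|_\infty\le2s^{-k}|u|_s$ and, if $s\ge3$, $\|(u-\Pk u)'\|_\infty\le2k^2s^{-k}|u|_s$;
\item $|q'|_s\le3k|q|_s/s$ if $s\ge2$;
\item $\frac{d}{ds}|q|_s\le|q'|_s$; and
\item $|q|_1\le2\|\overline q\|$ and $1\le\|\mathscr D_k\|\le2k^{5/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from $2T_mT_n=T_{m+n}+T_{|m-n|}$. It gives $|t^n|_s\le s^n$, so the second follows from Cauchy's estimates. For the third, we use the aliasing formula $\Pk T_n=T_{n'}$, where $n'=n$ if $n<k$ and $n'<k$ otherwise \cite[Chapter~4]{ATAP}. We also use $\|T_n'\|_\infty=n^2$ and the fact that $n^2s^{-n}$ decreases for $n\ge2$ when $s\ge3$.

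The identity $T_n'=2n(T_{n-1}+T_{n-3}+\cdots)$, in which $T_0$ is halved, gives $|T_n'|_s\le2ns^{n-1}/(1-s^{-2})$ and hence the fourth assertion. If $q'=\sum b_nT_n$, then $q_1=b_0-b_2/2$ and $nq_n=(b_{n-1}-b_{n+1})/2$ for $n\ge2$. Thus $\sum n|q_n|s^{n-1}\le\sum|b_n|s^n$, which is the fifth.

Discrete orthogonality gives $\sum|q_n|^2\le2\|\overline q\|^2/(k-1)$, so $|q|_1\le2\|\overline q\|$ by the Cauchy--Schwarz inequality. Therefore $\|\overline{q'}\|\le k^{5/2}|q|_1\le2k^{5/2}\|\overline q\|$. Taking $q(t)=t$ shows that $\|\mathscr D_k\|\ge1$.
\end{proof}

\subsection{Inequalities for polynomials and holomorphic functions}

Let $P$ be a polynomial of degree at most $n$. Bernstein's bound $|P(z)|\le|z+\sqrt{z^2-1}|^n\|P\|_\infty$ implies that
\begin{equation}
|P(z)|\le(1+\sqrt{2d})^{2n}\|P\|_\infty\qquad\text{if }|z+1|\le d.
\label{bernstein}
\end{equation}
In particular, $\beta\le Cn$ when $g$ is a polynomial of degree $n$. If $|P|\le1$ on an interval $J$ outside a set of measure $\sigma|J|$, where $\sigma\le1/2$, then the Remez inequality \cite[Section~5.1]{BE} gives
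\begin{equation}
\max_J|P|\le T_n\Big(\frac{1+\sigma}{1-\sigma}\Big)\le\exp(3n\sqrt\sigma).
\label{remez}
\end{equation}
For any complex numbers $z_1,\dots,z_Z$ and $t>0$,
\begin{equation}
\meas\Big\{x\in\mathbb R:\Big|\sum_{j=1}^Z\frac1{x-z_j}\Big|>t\Big\}\le\frac{CZ}t.
\label{weak}
\end{equation}
Indeed, if no $z_j$ is real, then the imaginary part of the sum has $L^1$ norm at most $\pi Z$, and the real part is the Hilbert transform of a function of $L^1$ norm $\pi Z$. Kolmogorov's weak-type inequality then applies, and the general case follows by taking a limit.

By the two-constants theorem \cite[Section~4.3]{Ransford}, there is a $\kappa\in(0,1)$, depending only on $a$, with the following property. If $\psi$ is holomorphic and bounded by $1$ in $\Omega$, and $I\subset[-1,1]$ is an interval of length $a/16$, then
\begin{equation}
|\psi(z)|\le\big(\max_I|\psi|\big)^\kappa\qquad\text{if }\dist(z,[-1,1])\le a/2.
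\label{twoconst}
\end{equation}
We also use Landau's lemma \cite[Section~3.9]{Titchmarsh}. Suppose that $\psi$ is holomorphic and $|\psi|<e^M|\psi(z_0)|$ on $|z-z_0|\le r$, where $M>1$. Let $z_1,\dots,z_Z$ be its zeros in $|z-z_0|\le r/2$. Then $Z\le CM$ by Jensen's formula, and
\begin{equation}
\Big|\frac{\psi'(z)}{\psi(z)}-\sum_{j=1}^Z\frac1{z-z_j}\Big|\le\frac{CM}r\qquad\text{if }|z-z_0|\le r/4.
\label{landau}
\end{equation}
Lastly, we need the following standard form of propagation of smallness.

\begin{lemma}
\label{lem:small}
Suppose that $\psi$ is holomorphic and bounded by $Q$ in $|z|<8$, and that $|\psi|\le Qe^{-T}$ on a set $E\subset[-2,2]$ of measure at least $\theta/2$, where $T>0$ and $0<\theta\le1$. Then $|\psi(z)|\le Q\exp(-cT/\log(2/\theta))$ for $|z|\le2$, with $c$ absolute.
\end{lemma}

\begin{proof}
We may assume that $\psi\not\equiv0$. Blaschke factorization gives $U=\log(Q/|\psi|)=U_0+\sum_jG(\cdot,z_j)$, where $U_0\ge0$ is harmonic, $G$ is the Green's function of the disc and the $z_j$ are the zeros of $\psi$. Fix $|z|\le2$ and let $x\in E$. By Harnack's inequality, $U_0(x)\le CU_0(z)$, and $G(x,z_j)\le CG(z,z_j)$ if $|z_j|\ge3$. If $|z_j|<3$, then $G(z,z_j)\ge c$, while $G(x,z_j)\le\log(16/|x-z_j|)$ has mean at most $C\log(2/\theta)$ over $E$. Averaging $U\ge T$ over $E$ gives $T\le C\log(2/\theta)U(z)$.
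\end{proof}

\subsection{Truncated singular value decompositions}

We write $\mathscr A^\dagger_\tau$ for the pseudoinverse of the matrix obtained from $\mathscr A$ by discarding its singular values smaller than $\tau>0$. The next lemma is a variant of the result quoted in \cite[Section~2.5]{CSB}.

\begin{lemma}
\label{lem:tsvd}
Suppose that $\|\mathscr E\|\le\tau$ and $\overline z=(\mathscr A+\mathscr E)^\dagger_\tau(\overline y+\overline e)$. For any $\overline x$, let $X=\tau\|\overline x\|+\|\mathscr A\overline x-\overline y\|+\|\overline e\|$. Then $\tau\|\overline z\|\le2X$ and $\|\mathscr A\overline z-\overline y\|\le5X$.
\end{lemma}

\begin{proof}
Let $\mathscr B=\mathscr A+\mathscr E$. Then $\overline y+\overline e=\mathscr B\overline x+\overline d$ with $\|\overline d\|\le X$. Since $\mathscr B^\dagger_\tau\mathscr B$ is an orthogonal projection and $\|\mathscr B^\dagger_\tau\|\le1/\tau$, we have $\|\overline z\|\le\|\overline x\|+X/\tau$. The vector $\overline y+\overline e-\mathscr B\overline z$ is the projection of $\mathscr B\overline x+\overline d$ onto the discarded left singular vectors, so its norm is at most $\tau\|\overline x\|+X\le2X$. Removing $\mathscr E$ and $\overline e$ adds at most $\tau\|\overline z\|+\|\overline e\|\le3X$.
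\end{proof}

\section{Analysis of the Levin equation}
\label{sec:leveq}

The principal results of this section are the upper bounds of Theorem~\ref{thm:upper} and the matching lower bounds of Theorems~\ref{thm:lower} and~\ref{thm:class}. We begin with the simplest case.

\subsection{Phases without stationary points}

The following theorem supplies a geometric decay rate for an exact solution. Its proof uses the classical device of progressive paths \cite[Chapter~6]{FOlver}.

\begin{theorem}
\label{thm:nostat}
Suppose that $f$ and $\phi$ are holomorphic near $[-1,1]$, and that $\phi$ is real and $\phi'\ne0$ on $[-1,1]$. Then there are $s>1$ and $C$, depending on $f$ and $\phi$, such that for every real $\lambda$
\begin{enumerate}
\item the equation $p'+i\lambda\phi'p=f$ has a solution whose Chebyshev coefficients satisfy $|p_n|\le Cs^{-n}/(1+|\lambda|)$; and
\item the first $k$ terms of this series have residual at most $Ck^2s^{-k}$, so that $N_\infty(f,\lambda\phi,\epsilon)\le CL$.
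\end{enumerate}
\end{theorem}

\begin{proof}
The function $\phi$ has a holomorphic inverse $\chi$ near the segment $\phi([-1,1])$. Choose a thin closed rhombus $U$, with one diagonal on the real axis, which contains this segment in its interior and on which $H=(f\circ\chi)\chi'$ is holomorphic. Let $u_0$ be the top vertex of $U$ if $\lambda\ge0$ and the bottom vertex otherwise, and set
\[
P(u)=\int_{u_0}^uH(\zeta)\exp(i\lambda(\zeta-u))\,d\zeta,\qquad u\in U.
\]
Then $P'+i\lambda P=H$. On the segment from $u_0$ to $u$, we have $\lambda\im(\zeta-u)\ge c|\lambda||\zeta-u|$, so $|P|\le C/(1+|\lambda|)$. Hence $p=P\circ\phi$ solves the equation and obeys this bound on a Bernstein ellipse which is independent of $\lambda$. This gives the first assertion. The residual of the truncated series is at most $C\sum_{n\ge k}(n^2+|\lambda|)|p_n|$, which gives the second.
\end{proof}

\subsection{Upper bounds for arbitrary phases}

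Let $(f,g)$ be an analytic pair. We fix an integer $k\ge2$ and a number $0<\eta\le1$, and set
\[
\rho=3\eta^{-1/k}.
\]
Given an interval $J=[x_J-r,x_J+r]\subset[-1,1]$, we write $x=x_J+rt$ and
\[
F(t)=f(x),\qquad\gamma(t)=rg'(x),\qquad W=\gamma(0),\qquad p(x)=rq(t).
\]
The residual of $p$ on $J$ is then $R_J[q]=q'+i\gamma q-F$. If $\deg q<k$ and $v=\Pk R_J[q]$, then
\begin{equation}
q'=v-\Pk[i\gamma q-F]\qquad\text{and}\qquad R_J[q]=v+(1-\Pk)[i\gamma q-F].
\label{split}
\end{equation}

\begin{definition}
The interval $J$ is \emph{admissible} if the disc $|x-x_J|\le120\rho r$ lies in $\Omega$ and one of the following holds:
\begin{enumerate}
\item[(H)] $|\gamma-W|\le|W|/8$ on $|t|\le120\rho$, and $|W|\ge k/(5\rho)$;
\item[(L)] $|\gamma|\le k/(4\rho)$ on $|t|\le2\rho$.
\end{enumerate}
It is \emph{good} if it and all of its subintervals are admissible, and \emph{bad} otherwise.
\end{definition}

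There is no gap between the two cases: if the first inequality in (H) holds and the second fails, then (L) holds.

\begin{lemma}
\label{lem:local}
If $J$ is admissible, then there is a polynomial $q_0$ of degree less than $k$ such that
\[
\|R_J[q_0]\|_\infty\le10k^2\rho\eta,\qquad\|q_0\|_\infty\le10\rho,\qquad\|\gamma\|_\infty\|q_0\|_\infty\le5k.
\]
Moreover, in case (H), every polynomial $q$ of degree less than $k$ satisfies
\begin{equation}
\|R_J[q]\|_\infty\le2|v|_1+14\eta,\qquad\text{where }v=\Pk R_J[q].
\label{stabH}
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that (H) holds, and let $s=60\rho$. By Lemma~\ref{lem:cheb}, $|F|_s\le2$, $|\gamma-W|_s\le|W|/4$ and $|q'|_s\le3k|q|_s/s\le|W||q|_s/4$. Therefore
\[
|\Pk[q'+i\gamma q]-iWq|_s\le\tfrac12|W||q|_s .
\]
It follows that $q\mapsto\Pk[q'+i\gamma q]$ is a bijection on the polynomials of degree less than $k$, and that
\begin{equation}
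|q|_s\le\frac2{|W|}|v+\Pk F|_s\le\frac2{|W|}\big(2+s^{k-1}|v|_1\big).
\label{qH}
\end{equation}
Hence $|i\gamma q-F|_s\le7+\frac52s^{k-1}|v|_1$, and (\ref{split}) gives $\|R_J[q]\|_\infty\le|v|_1+14s^{-k}+5|v|_1/s$. This implies (\ref{stabH}). We take $q_0$ to be the polynomial for which $v=0$. Then $\|q_0\|_\infty\le4/|W|$ by (\ref{qH}), and the three bounds follow.

Now suppose that (L) holds. The function
\[
u(t)=\int_0^tF(y)\exp\Big(i\int_t^y\gamma\Big)\,dy
\]
satisfies $u'+i\gamma u=F$. It is bounded by $1$ on $[-1,1]$ and by $2\rho e^{k/2}$ on $|t|\le2\rho$. Thus $\rho^{-k}|u|_\rho\le4\rho\eta(\sqrt e/3)^k\le4\rho\eta$. For $q_0=\Pk u$, Lemma~\ref{lem:cheb} gives $\|u-q_0\|_\infty\le8\rho\eta$ and $\|u'-q_0'\|_\infty\le8k^2\rho\eta$. Since $\|\gamma\|_\infty\le k/(4\rho)$, the three bounds follow.
\end{proof}

We next show that there are few bad intervals. We call $x\in[-1,1]$ \emph{$h$-regular} if $|g''|\le|g'|/(20h)$ on the disc $|z-x|<h$.

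\begin{lemma}
\label{lem:regular}
If $0<h\le a/16$, then the points of $[-1,1]$ which are not $h$-regular form a set of measure at most $C(1+\beta)h$.
\end{lemma}

\begin{proof}
We may assume that $\omega>0$, and it suffices to consider an interval $I\subset[-1,1]$ of length $a/16$. By (\ref{twoconst}), there is a point $z_0\in I$ with $|g'(z_0)|\ge\omega e^{-\beta/\kappa}$. We apply (\ref{landau}) to $g'$ with $r=3a/4$ and $M=2+\beta/\kappa$. This gives $Z\le C(1+\beta)$ points $z_j$ such that
\[
|g''/g'-S|\le C(1+\beta)\quad\text{on }|z-z_0|\le a/8,\qquad\text{where }S(z)=\sum_j\frac1{z-z_j}.
\]
If this bound exceeds $1/(60h)$, then the lemma is trivial. Otherwise, $x\in I$ is $h$-regular as soon as
\[
\min_j|x-z_j|\ge2h,\qquad|S(x)|\le\frac1{60h},\qquad2h\sum_j\frac1{|x-z_j|^2}\le\frac1{60h},
\]
because the first condition gives $|S(z)-S(x)|\le2h\sum_j|x-z_j|^{-2}$ for $|z-x|<h$. The first condition fails on a set of measure at most $4Zh$. By (\ref{weak}), the second fails on a set of measure at most $CZh$. The integral of $\sum_j|x-z_j|^{-2}$ over the set where the first holds is at most $2Z/h$, so the third fails on a further set of measure at most $240Zh$.
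\end{proof}

\begin{lemma}
\label{lem:count}
Let $\nu(l)$ be the number of bad dyadic intervals of length $l$. Then
\begin{enumerate}
\item $\sum_l\nu(l)\le C\rho B_k\ell_k$; and
\item there is a dyadic length $l_0$ such that $l_0\nu(l_0)\le\epsilon/3$ and $\sum_{l\ge l_0}\nu(l)\le C\rho B_kL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ have length $l$, let $h=64\rho l$, and suppose that $h\le a/16$. For any $x\in J$, the discs which occur in the definition of admissibility for $J$ and its subintervals lie in $|z-x|<h$. If $x$ is $h$-regular, then either $g'\equiv0$, or $|g'(z)/g'(z')-1|\le e^{1/10}-1<1/8$ for all $z,z'$ in this disc. So $J$ is good if it contains an $h$-regular point, and Lemma~\ref{lem:regular} gives $\nu(l)\le C\rho(1+\beta)$.

By (\ref{twoconst}), $|g'|\le\omega e^{-\kappa\beta}$ on the same discs. So $J$ is also good, by (L), if $h\omega e^{-\kappa\beta}\le32k$. This condition is automatic when $\beta\ge\ell_k/\kappa$. Finally, if $h>a/16$, then $\nu(l)\le2/l\le C\rho$. Altogether,
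\[
\nu(l)\le\min\{2/l,\ C\rho B_k\}\quad\text{for all }l,\qquad\nu(l)=0\quad\text{for }l\le\frac c{\rho(1+\omega/k)}.
\]
The lengths $l\ge1/(\rho B_k)$ contribute at most $4\rho B_k$ to $\sum\nu(l)$, and at most $C\ell_k$ smaller lengths contribute at all. This proves the first assertion. For the second, we take $l_0$ to be the largest dyadic length not exceeding $\epsilon/(3C\rho B_k)$. There are $\mathcal O(L)$ dyadic lengths between $l_0$ and $1/(\rho B_k)$.
\end{proof}

\begin{theorem}
\label{thm:upper}
For every analytic pair $(f,g)$ and every $0<\epsilon\le1/e$,
\begin{enumerate}
\item $N_\infty(f,g,\epsilon)\le CB_LL\,\ell_L$, and a piecewise polynomial with $\|p\|_\infty\le C$ achieves this bound; and
\item $N_1(f,g,\epsilon)\le CB_LL\min\{L,\ell_L\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $k=\lceil L\rceil+1$ and $\eta=c_0\epsilon/k^3$, where $c_0\le1$ is a small absolute constant. Since $\epsilon^{-1/k}\le e$ and $k^{3/k}\le e^{3/e}$,
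\begin{equation}
\eta^{-1/k}\le9c_0^{-1/2}\qquad\text{and}\qquad k^3\eta^{1-1/k}\le9c_0^{1/2}\epsilon.
\label{param}
\end{equation}
Thus $\rho$ is bounded, and $10k^2\rho\eta\le\epsilon/3$ if $c_0$ is small. Also $k\le3L$, $\ell_k\le\ell_L$ and $B_k\le B_L$.

Starting from $[-1,1]$, we bisect bad intervals until none remain. By Lemma~\ref{lem:count}, this produces at most $CB_L\ell_L$ intervals. Applying Lemma~\ref{lem:local} on each gives a piecewise polynomial with residual at most $\epsilon/3$. This proves the first assertion, and the second when $\ell_L\le L$. If instead we stop bisecting at length $l_0$ and set $p=0$ on the bad intervals which remain, then there are at most $CB_LL$ intervals. The $L^1$ norm of the residual is then at most $2\epsilon/3+\epsilon/3$.
\end{proof}

Because Theorem~\ref{thm:upper} is uniform over polynomial phases of a given degree, it also applies to functions which are merely smooth.

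\begin{corollary}
Suppose that $m\ge1$, that $f\in C^m([-1,1])$, and that $\phi\in C^{m+1}([-1,1])$ is real. Then for all $\lambda\ge0$, with $C$ depending on $f$, $\phi$ and $m$,
\[
N_\infty(f,\lambda\phi,\epsilon)\le C\big(\epsilon^{-1/m}+(\lambda/\epsilon)^{1/(m+1)}\big)L\log(2+\lambda).
\]
\end{corollary}

\begin{proof}
We divide $[-1,1]$ into $n$ equal intervals, rescale each to $[-1,1]$, and replace $F$ and $\gamma$ by their Taylor polynomials of degree $m-1$. The errors are at most $Cn^{-m}$ and $C\lambda n^{-m-1}$. After the amplitude is divided by a constant, we have an analytic pair with $\omega\le C\lambda$ and $\beta\le C$. Theorem~\ref{thm:upper} gives a piecewise polynomial $q$ of size at most $CL\log(2+\lambda)$, with $\|q\|_\infty\le C$ and residual at most $\epsilon/2$. Its residual for the original data is at most $\epsilon/2+C(n^{-m}+\lambda n^{-m-1})$. We choose the least $n$ for which this is at most $\epsilon$.
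\end{proof}

For infinitely differentiable data, the cost therefore grows more slowly than any power of $\lambda/\epsilon$, whatever the zero set of $\phi'$ may be.

\subsection{Lower bounds}

We now suppose that $g=\lambda\phi$ with $\lambda>0$, that $f$ and $\phi$ are holomorphic near the origin, that $\phi$ is real on the real axis, and that
\[
f(0)\ne0,\qquad\phi'(z)=z^mw(z),\qquad w(0)\ne0,\qquad m\ge1.
\]
Through Theorem~\ref{thm:lower}, constants may depend on $f$ and $\phi$. We take $0<r_0<1$ so small that $f$, $w$ and $1/w$ are holomorphic on $|z|\le9r_0$. The first lemma says that an approximate solution must be exponentially large somewhere on a disc about the stationary point.

\begin{lemma}
\label{lem:stokes}
If $r_0$ is sufficiently small, then there is a $c_1>0$ with the following property. Suppose that $0<s\le r_0$, that $\Lambda=\lambda s^{m+1}\ge1$, and that $p$ is holomorphic with $|R[p]|\le c_1$ on $|z|\le2s$. Then
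\[
\lambda s^m\max_{|z|\le2s}|p(z)|\ge c_1\exp(c_1\Lambda).
\]
\end{lemma}

\begin{proof}
There is a conformal map $\chi$ near $0$ with $\chi(0)=0$ and $i(\phi(\chi(u))-\phi(0))=-u^{m+1}$. Let $t_0=s/|\chi'(0)|$. If $r_0$ is small, then $|\chi(u)|\le2s$ for $|u|\le t_0$. With $P=p\circ\chi$ and $H=((f+R[p])\circ\chi)\chi'$, we have
\[
\big(P(u)e^{-\lambda u^{m+1}}\big)'=H(u)e^{-\lambda u^{m+1}}.
\]
Let $\zeta=\exp(2\pi i/(m+1))\ne1$. Integrating from $0$ to $t_0$ and from $0$ to $\zeta t_0$, and subtracting, gives
\[
\big(P(t_0)-P(\zeta t_0)\big)e^{-\lambda t_0^{m+1}}=\int_0^{t_0}\big(H(t)-\zeta H(\zeta t)\big)e^{-\lambda t^{m+1}}\,dt.
\]
Let $H_0=f(0)\chi'(0)\ne0$. If $r_0$ and $c_1$ are small, then $|H-H_0|\le|1-\zeta||H_0|/4$ on $|u|\le t_0$. The right-hand side then has modulus at least
\[
\tfrac12|1-\zeta||H_0|\int_0^{t_0}e^{-\lambda t^{m+1}}\,dt\ge c\lambda^{-1/(m+1)},
\]
because $\lambda t_0^{m+1}$ is a fixed multiple of $\Lambda\ge1$. Since $\lambda s^m\lambda^{-1/(m+1)}=\Lambda^{m/(m+1)}\ge1$, the lemma follows after decreasing $c_1$.
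\end{proof}

The next lemma bounds the degree on a single piece. It holds for pieces of every length and assumes nothing about the magnitude of $p$.

\begin{lemma}
\label{lem:piece}
There are $c>0$ and $T_0\ge1$ with the following property. Suppose that $T\ge T_0$, that $J=[s,bs]\subset(0,r_0]$ with $b>1$, and that $\lambda s^{m+1}\ge T$. Let $p$ be a polynomial of degree less than $k$, where $k\ge1$, such that $|R[p]|\le e^{-T}$ on $J$ outside a set $E_0$ of measure at most $s/(16T)$. Then
\[
k\ge cT\min\{1,b-1\}\,b^{1/3}\ge\tfrac c3\,T\log b.
\]
\end{lemma}

\begin{proof}
The second inequality is elementary. Let $\theta=\min\{1,b-1\}$, so that $|J|\ge\theta bs/2$. Suppose that $k<\mu T\theta b^{1/3}$, where $\mu\le1$ is a small constant on which the constants below do not depend. Since $k\ge1$, we have $\theta\ge1/(2T)$, and so $\meas E_0\le\theta s/8$.

We first bound $p$ on $J$. Let $M=1+\max_{|z|\le r_0}|f|$, and let $E_1$ be the subset of $J\setminus E_0$ on which $\lambda|\phi'p|>2M$. On $E_1$ we have $|p'/p+i\lambda\phi'|\le\lambda|\phi'|/2$, so
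\[
|\im(p'/p)|\ge\lambda|\phi'|/2\ge cT/s.
\]
Each zero of $p$ contributes at most $\pi$ to $\int_{\mathbb R}|\im(p'/p)|\,dx$. Hence $\meas E_1\le Cks/T\le\theta b^{1/3}s/8$ if $\mu$ is small, and
\[
\meas(E_0\cup E_1)\le\tfrac12b^{-2/3}|J|.
\]
The polynomial $P(z)=\lambda z^mp(z)$ has degree at most $(m+1)k$, and $|P|\le C$ on the rest of $J$. By (\ref{remez}),
\[
\max_J|P|\le C\exp(Ckb^{-1/3})\le C\exp(C\mu T\theta).
\]

We next pass to the disc $|z|\le9s$. The affine map from $J$ to $[-1,1]$ sends this disc to within a distance $d=40/(\theta b)$ of $-1$. Considering the cases $b\ge2$ and $b<2$ separately, we see that $\log(1+\sqrt{2d})\le Cb^{-1/3}\log(2/\theta)$. So (\ref{bernstein}) gives
\[
|P|\le Ce^Y\quad\text{on }|z|\le9s,\qquad\text{where }Y=C\mu T\theta\log(2/\theta).
\]
By the maximum principle, $\lambda s^m|p|\le Ce^Y$ on the same disc. Cauchy's estimate and $\lambda s^{m+1}\ge1$ then give $|p'|\le Ce^Y$ on $|z|\le8s$. Therefore $|R[p]|\le Ce^Y$ there.

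Finally, $|R[p]|\le e^{-T}$ on $[s,(1+\theta)s]\setminus E_0$, which has measure at least $\theta s/2$. After scaling by $s$, Lemma~\ref{lem:small} gives
\[
|R[p]|\le C\exp\Big(Y-\frac{cT}{\log(2/\theta)}\Big)\le C\exp\Big(-\frac{cT}{2\log(4T)}\Big)\qquad\text{on }|z|\le2s.
\]
The second inequality holds for small $\mu$, since $\theta\log^2(2/\theta)$ is bounded and $\theta\ge1/(2T)$. If $T_0$ is large, then Lemma~\ref{lem:stokes} applies and yields $c_1e^{c_1T}\le Ce^Y\le Ce^{C\mu T}$. This is false if $\mu$ is small and $T_0$ is large.
\end{proof}

\begin{theorem}
\label{thm:lower}
Suppose that $f$ and $\phi$ are holomorphic near $[-1,1]$, that $\phi$ is real and nonconstant on $[-1,1]$, and that $\phi'(\xi)=0\ne f(\xi)$ for some $\xi\in[-1,1]$. There are positive constants $c$, $C$, $C_1$ and $\epsilon_0$ such that, whenever $\epsilon\le\epsilon_0$ and $\lambda\ge C_1L$,
\begin{enumerate}
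\item $cL\log(\lambda/L)\le N_\infty(f,\lambda\phi,\epsilon)\le CL\log(\lambda/L)$;
\item $cL\min\{L,\log(\lambda/L)\}\le N_1(f,\lambda\phi,\epsilon)\le CL\min\{L,\log(\lambda/L)\}$; and
\item if also $\lambda\le\epsilon^{-1/10}$, then $p$ has size at least $cL\log(\lambda/L)$ whenever there are constants $A_J$ such that
\[
\Big|A_J+p_J(x)e^{i\lambda\phi(x)}-\int_{-1}^xfe^{i\lambda\phi}\Big|\le\epsilon\qquad\text{for every piece $J$ and all }x\in J.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}, after $f$ is normalized and $a$ is chosen small, since $\beta$ does not depend on $\lambda$. For the lower bounds, we translate $\xi$ to $0$ and reflect if necessary, so that $[0,r_0]$ lies in the interval of integration.

Let $\delta=(L/\lambda)^{1/(m+1)}$. If $C_1$ is large, then $\delta\le r_0^2$. The pieces of $p$ cut $[\delta,r_0]$ into intervals $[s_j,b_js_j]$ with
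\[
\sum_j\log b_j=\log(r_0/\delta)\ge\tfrac12\log(1/\delta).
\]
It therefore suffices to show that the corresponding pieces satisfy $k_j\ge cL\log b_j$. For the first assertion, this is Lemma~\ref{lem:piece} with $T=L$ and $E_0$ empty.

For the second, we replace $\delta$ by $\max\{\delta,\epsilon^{1/4}\}$ and take $T=L/2$ and $E_0=\{|R[p]|>\epsilon^{1/2}\}$. If $\epsilon_0$ is small, then $\meas E_0\le\epsilon^{1/2}\le\delta/(16T)$, and Lemma~\ref{lem:piece} applies again.

For the third, we return to the original $\delta$ and consider one interval $J=[s,bs]$, on which $\deg p<k$. The inequality $k\ge cL\log b$ is trivial if $b-1\le1/L$ or $k\ge L^2$. So we assume that $|J|\ge\delta/L\ge1/\lambda$ and $k<L^2$. The hypothesis gives $|p+A_Je^{-i\lambda\phi}|\le M$ on $J$, where $M=1+2\|f\|_\infty$.

If $|A_J|>M$, then $\re(p/A_J)$ alternates in sign at the points of $J$ where $\lambda\phi\in\pi\mathbb Z$. Hence $k+1\ge\lambda|\phi(bs)-\phi(s)|/\pi\ge cL(b-1)$, which suffices. If $|A_J|\le M$, then $|p|\le2M$ on $J$. Let $D(x)$ be the difference which appears in the hypothesis, so that $D'=R[p]e^{i\lambda\phi}$. Markov's inequality gives $|D''|\le CL^8\lambda^2$ on $J$. Taylor's formula with step $\epsilon^{1/2}\le|J|/2$ then gives
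\[
|R[p]|=|D'|\le2\epsilon^{1/2}+CL^8\lambda^2\epsilon^{1/2}\le\epsilon^{1/4}
\]
if $\epsilon_0$ is small, and Lemma~\ref{lem:piece} applies with $T=L/4$.
\end{proof}

The third assertion shows that the lower bound does not come from our choice of a norm for the residual. At $\lambda=\epsilon^{-1/10}$, it takes $cL^2$ coefficients just to represent the antiderivative in Levin's form. We close this section by showing that the factor $B_L$ in Theorem~\ref{thm:upper} is also necessary.

\begin{theorem}
\label{thm:class}
There are absolute constants $c,\epsilon_0>0$ with the following property. For all $\epsilon\le\epsilon_0$, $\omega_0\ge0$ and $\beta_0\ge\pi$, there is an analytic pair with $\omega\le\omega_0$ and $\beta\le\beta_0$ such that
\[
N_\infty(f,g,\epsilon)\ge c\min\{\beta_0,\ell\}\,L\,\ell,\qquad\text{where }\ell=\log(2+\omega_0/L).
\]
In particular, the supremum of $N_\infty$ over all analytic pairs with $\omega\le\omega_0$ lies between two constant multiples of $L\log^2(2+\omega_0/L)$.
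\end{theorem}

\begin{proof}
Let $X=\omega_0/L$, and let $C_2\ge e^{4\pi}$ be a large absolute constant. If $X\le C_2$, then we need only $N_\infty\ge cL$. We take $g=0$ and $f(x)=e^{-n}\cos(nx)$ with $n=\lfloor L/2\rfloor$. Since $e^{-n}>\epsilon$, the function $\re p'$ alternates in sign at the points $j\pi/n$. A piece with $k_J$ coefficients contains at most $k_J$ of these points, so the size of $p$ is at least $2n/\pi-1$.

If $X>C_2$, then we take $f=1$ and $g(x)=\lambda\cos(\pi dx)$, where
\[
\lambda=LX^{1/2},\qquad d=\Big\lfloor\min\Big\{\frac{\beta_0}\pi,\frac{\log X}{4\pi}\Big\}\Big\rfloor\ge1.
\]
Then $\omega\le\lambda\pi de^{\pi d}\le\lambda e^{2\pi d}\le\omega_0$ and $\beta\le\pi d\le\beta_0$. The substitution $y=dx$, $q(y)=d\,p(x)$ preserves the residual and turns the phase into $\lambda\cos(\pi y)$ on $[-d,d]$. Lemma~\ref{lem:piece} applies at each of the stationary points $j=-d,\dots,d-1$, with absolute constants and $T=L$. Let $\delta=X^{-1/4}$, so that $\lambda\delta^2=L$. If $C_2$ is large, then $r_0/\delta\ge X^{1/8}\ge2$.

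Consider the $2d$ disjoint intervals $[j+\delta,j+r_0]$. If one piece contains one of them, then it has at least $cLX^{1/24}\ge c'dL\log X$ coefficients. Otherwise each piece meets at most two of them. The pieces which meet any given one have at least $cL\log(r_0/\delta)$ coefficients in total, so the size is again at least $c'dL\log X$. The last statement follows by taking $\beta_0$ large and using Theorem~\ref{thm:upper}.
\end{proof}

\section{Numerical aspects of the Levin method}
\label{sec:num}

In this section, we show that collocation finds an accurate solution on every admissible interval. We keep the notation $k$, $\eta$, $\rho$, $F$ and $\gamma$ of Section~\ref{sec:leveq}. Let $\mathscr A=\mathscr D_k+i\operatorname{diag}(\overline\gamma)$. We model the computed solution as the polynomial $q$ of degree less than $k$ whose nodal values are
\begin{equation}
\overline q=(\mathscr A+\mathscr E)^\dagger_\tau(\overline F+\overline e),\qquad
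\tau=\eta\|\mathscr A\|,\qquad\|\mathscr E\|\le\tau,\qquad\|\overline e\|\le\eta\sqrt k.
\label{model}
\end{equation}
The perturbations $\mathscr E$ and $\overline e$ are otherwise arbitrary, and they represent errors in the data and in the factorization.

Lemma~\ref{lem:tsvd} controls the residual only at the nodes. To control it elsewhere, one needs to know that the grid resolves the product $\gamma q$. In \cite[Section~4]{CSB} this is inferred from the resolution of $\gamma$, but that inference fails for general $q$, as $\gamma(t)=t$ and $q=T_{k-1}$ show. We use the collocation equations themselves to prove that the coefficients of $q$ decay.

\begin{theorem}
\label{thm:colloc}
There is an absolute constant $C_0$ such that, if $J$ is admissible and $q$ is given by (\ref{model}), then
\[
\|R_J[q]\|_\infty\le C_0k^3\eta^{1-1/k}\qquad\text{and}\qquad\|q\|_\infty\le C_0k^3\eta^{-1/k}.
\]
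\end{theorem}

\begin{proof}
Since $\mathscr D_k$ is the real part of $\mathscr A$, we have $1\le\|\mathscr A\|\le2k^{5/2}+\|\gamma\|_\infty$. We apply Lemma~\ref{lem:tsvd} with $\overline x=\overline{q_0}$, where $q_0$ is given by Lemma~\ref{lem:local}. Then
\[
X\le\eta\sqrt k\,(20k^{5/2}\rho+5k)+10k^{5/2}\rho\eta+\eta\sqrt k\le Ck^3\rho\eta.
\]
The polynomial $v=\Pk R_J[q]$ has nodal values $\mathscr A\overline q-\overline F$. By Lemmas~\ref{lem:cheb} and~\ref{lem:tsvd},
\begin{equation}
|v|_1\le Ck^3\rho\eta\qquad\text{and}\qquad|q|_1\le Ck^3\rho.
\label{nodal}
\end{equation}
This proves the bound on $q$. In case (H), the bound on the residual follows from (\ref{stabH}).

In case (L), we have $|\gamma|_s\le k/(2\rho)$ and $|F|_s\le2$ for $1\le s\le\rho$. Let $y(s)=|q|_s$. By Lemma~\ref{lem:cheb} and the first identity in (\ref{split}),
\[
y'(s)\le|q'|_s\le\frac k{2\rho}\,y(s)+2+s^{k-1}|v|_1,\qquad1\le s\le\rho.
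\]
Gr\"onwall's inequality and the estimate $e^{1-s/\rho}\le\rho/s$ give
\[
y(\rho)\le e^{k/2}(|q|_1+2\rho)+|v|_1\int_0^\rho\Big(\frac\rho s\Big)^{k/2}s^{k-1}\,ds
=e^{k/2}(|q|_1+2\rho)+\frac2k\rho^k|v|_1.
\]
We insert this into the second identity in (\ref{split}). Since $ke^{k/2}\rho^{-k}=k(\sqrt e/3)^k\eta\le\eta$,
\[
\|R_J[q]\|_\infty\le|v|_1+2\rho^{-k}\Big(\frac k{2\rho}\,y(\rho)+2\Big)\le2|v|_1+\eta\Big(\frac{|q|_1}\rho+6\Big).
\]
The theorem now follows from (\ref{nodal}).
\end{proof}

\section{The adaptive Levin method}
\label{sec:alg}

The algorithm takes as input the order $k$, the truncation parameter $\eta$, the tolerance $\epsilon$, and routines for evaluating $f$, $g$ and $g'$. It keeps a running total, initially $0$, and a list of intervals, initially containing only $[-1,1]$. It repeats the following steps.
\begin{enumerate}
\item For each $J$ in the list, compute $q$ from (\ref{model}) and a number $\Delta_J$ such that
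\[
\|R_J[q]\|_\infty\le\Delta_J\le2\|R_J[q]\|_\infty+\epsilon/2.
\]
\item If $\Delta_J\le\epsilon$, accept $J$ and add the corresponding estimate $I_J$ to the total. Otherwise, reject $J$.
\item If the intervals just rejected have total length at most $\epsilon$, return the total. Otherwise, replace the list by the halves of these intervals.
\end{enumerate}
The algorithm of \cite{CSB} instead accepts $J$ when $|I_J-I_{J_1}-I_{J_2}|<\epsilon$, where $J_1$ and $J_2$ are the halves of $J$, and it continues until no interval is rejected. We call this the \emph{comparison test}.

\begin{remark}
The number $\Delta_J$ can be computed from finitely many samples, given $a$ and a bound for $\omega$. Replacing $F$ and $\gamma$ by Chebyshev interpolants of degree $n=\mathcal O(\log((2+\omega)(1+\|q\|_\infty)/\epsilon))$ changes the residual by at most $\epsilon/8$ and makes it a polynomial of degree less than $n+k$. By Bernstein's inequality, the norm of this polynomial is at most twice its maximum over $4(n+k)+1$ extremal nodes. We may take $\Delta_J$ to be twice this maximum plus $\epsilon/8$.
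\end{remark}

\begin{theorem}
\label{thm:alg}
Suppose that $(f,g)$ is an analytic pair, that $k\ge2$, and that $5C_0k^3\eta^{1-1/k}\le\epsilon$. Then
\begin{enumerate}
\item the algorithm processes at most $C\eta^{-1/k}B_k\min\{L,\ell_k\}$ intervals, and its output differs from (\ref{int}) by at most $3\epsilon$;
\item if it is continued until no interval is rejected, then it processes at most $C\eta^{-1/k}B_k\ell_k$ intervals and produces a piecewise polynomial with $\|R[p]\|_\infty\le\epsilon$; and
\item with the comparison test, it also processes at most $C\eta^{-1/k}B_k\ell_k$ intervals.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:colloc}, the residual is at most $\epsilon/5$ on a good interval $J$ and on each of its halves. So $\Delta_J<\epsilon$ and, by (\ref{err}), $|I_J-I_{J_1}-I_{J_2}|\le2|J|\epsilon/5<\epsilon$. Thus both tests reject only bad intervals. The number of intervals processed is one more than twice the number bisected, and Step~3 stops the algorithm no later than at length $l_0$. All three counts now follow from Lemma~\ref{lem:count}. By (\ref{err}), the accepted intervals contribute at most $2\epsilon$ to the error in the first assertion. The discarded intervals contribute at most $\epsilon$, since $|f|\le1$.
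\end{proof}

For a fixed order $k$ and a fixed $\phi$, the third assertion is the logarithmic growth in $\lambda$ predicted in \cite{CSB} for $g=\lambda\phi$. If we take $k=\lceil L\rceil+1$ and $\eta=c_0\epsilon/k^3$ with $c_0$ small, then (\ref{param}) shows that the hypothesis holds and that $\eta^{-1/k}$ is bounded. The algorithm then attains both bounds of Theorem~\ref{thm:upper}. In the settings of Theorems~\ref{thm:lower} and~\ref{thm:class}, the number of coefficients it computes is therefore within a constant factor of the least possible, although it is told nothing about the stationary points.

The third assertion makes no claim about accuracy. Tests which compare two estimates are known to be fallible \cite{Lyness}. For the Levin method, a quadratic phase is enough to defeat this one.

\begin{theorem}
\label{thm:fail}
For each $k\ge3$, there are positive constants $c$, $C$, $\eta_0$ and $\epsilon_0$ with the following property. Suppose that $\eta\le\eta_0$ and $\epsilon\le\epsilon_0$, and let
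\[
f(x)=1,\qquad g(x)=\lambda(x-1/3)^2,\qquad\lambda=C\epsilon^{-1/2}.
\]
Then, in exact arithmetic, the comparison test accepts $[-1,1]$, and the resulting estimate differs from (\ref{int}) by at least $c\epsilon^{1/4}$.
\end{theorem}

\begin{proof}
The numbers $2\cos(j\pi/(k-1))$ are algebraic integers, so $1/3$ is not a collocation node of $[-1,1]$, $[-1,0]$ or $[0,1]$. On each of these intervals, $\mathscr A=\mathscr D_k+i\lambda\mathscr G$, where $\mathscr G$ is diagonal, invertible and independent of $\lambda$. If $\eta_0$ is small and $\lambda$ is large, then no singular value is discarded, and $p=1/(ig')+\mathcal O(\lambda^{-2})$ at the nodes. Each $I_J$ is therefore the difference of the endpoint values of $\exp(ig)/(ig')$, up to an error $\mathcal O(\lambda^{-2})$. The terms at $0$ cancel, so
\[
I_{[-1,1]}-I_{[-1,0]}-I_{[0,1]}=\mathcal O(\lambda^{-2}).
\]
This is less than $\epsilon$ in modulus if $C$ is large. However, $I_{[-1,1]}=\mathcal O(\lambda^{-1})$, while the integral equals $e^{i\pi/4}\sqrt{\pi/\lambda}+\mathcal O(\lambda^{-1})$.
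\end{proof}

The same example applies when $g'$ is obtained by spectral differentiation, as in \cite{CSB}, since that is exact for a quadratic phase.

\section{Conclusions}
\label{sec:concl}

We have determined, up to constant factors, how many piecewise polynomial coefficients are needed to solve the Levin equation with analytic data. In the uniform norm, the worst case over all phases is $L\log^2(2+\omega/L)$. For a fixed phase $\lambda\phi$ with a stationary point at which the amplitude does not vanish, the number is $L\log(\lambda/L)$, and in the $L^1$ norm it levels off at $L^2$. Adaptive collocation driven by the residual attains these bounds with a guaranteed error. The comparison test obeys the logarithmic bound on the number of intervals, but it does not guarantee accuracy.

These results have limits. The lower bounds concern piecewise polynomial solutions of (\ref{ode}), and they do not apply to methods which use special functions or complex contours. We have shown that the factor $B_L$ is sharp only in the uniform norm. We count intervals and coefficients, and not the additional samples used to certify the residual. Our error model takes the values of $g'$ as input and omits the rounding error in $\exp(ig)$ at the endpoints. Finally, we have not optimized the constants or tested the modified algorithm numerically.

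\end{document}
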